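\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Curves with few places in projective space]{Hyper-bitangency and curves with few places in projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

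\begin{abstract}
We study curves of arbitrary genus having few places on a transverse union $B$ of $r\geq n+1$ hypersurfaces of $\PP^n$. Unless $B$ consists of hyperplanes, the curves with at most $r-n+1$ places lie in a hypersurface of bounded degree. For Zariski general $B$ we find the dimension of the locus swept out by the curves with two places; it is empty exactly when $\deg B\geq 2n+1$. The case $n=2$, $r=3$ is due to Caporaso and Turchet.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
This paper concerns the curves of $\PP^n$ which have very few branches along a fixed reduced hypersurface $B$. A \emph{place} of an integral curve $C\not\subset B$ is a point of its normalization lying over $B$. We set
$$
\Hyp(B,k):=\{C\subset \PP^n:\ C\not\subset B \text{ integral, with at most $k$ places}\},
$$
and we write $Z(B,k)$ for the Zariski closure of the union of these curves. The members of $\Hyp(B,2)$ are called \emph{hyper-bitangent} to $B$. The rational ones form the algebraic exceptional set of $\PP^n\setminus B$. By the conjectures of Lang and Vojta, they should not be Zariski dense if $B$ has normal crossings and $\deg B\geq n+2$.

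A great deal is known when the genus of $C$ is bounded. If $B$ has $n+1$ components, then outside a proper closed subset $\deg C$ is bounded in terms of the genus and the number of places; see Corvaja--Zannier \cite{CZ} for $n=2$ and Guo--Nguyen--Sun--Wang \cite{GNSW} for all $n$. In the plane Guo, Hou and Xie \cite[Theorems 1.5 and 1.6]{GHX1}, building on work of OpenAI, recently treated any number of smooth components: the exceptional set is finite, and it is empty for general $B$ of degree at least $5$. In $\PP^n$ it is empty for very general $B$ of degree at least $2n+1$, by \cite{Chen,PR}. See \cite{GHX2} for hyperbolicity of the complement of almost every such $B$ when $n$ is large.

Inequalities between degree and genus do not control $\Hyp(B,k)$, where the genus is unrestricted. Xu \cite{Xu} studied this set for very general plane curves. Caporaso and Turchet \cite{CT} considered every nodal plane curve $B$ with three components and degree at least $4$. They proved that $\Hyp(B,2)$ consists of rational curves, that it is finite and effectively bounded, and that it is empty if $B$ is general of degree at least $5$. W.~Chen \cite{WChen} studied the analogous problem on Hirzebruch surfaces.

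We extend the finiteness and emptiness statements of \cite{CT} to every dimension, and in the first one we let the number of places grow with the number of components. By an \emph{arrangement} we mean a union $B=B_1\cup\dots\cup B_r$ of $r\geq n+1$ integral hypersurfaces of $\PP^n$, $n\geq 2$, such that any $n$ of them meet transversally and no $n+1$ have a common point. The $B_i$ may be singular. For $n=2$ and $r=3$ these are the 3C-curves of \cite{CT}.

\begin{thm*}
Let $B\subset\PP^n$ be an arrangement with $r$ components.
\begin{enumerate}[(a)]
\item $Z(B,r-n+1)=\PP^n$ if and only if all components of $B$ are hyperplanes. In all other cases $Z(B,r-n+1)$ lies in a hypersurface whose degree is bounded in terms of $n$ and $\deg B$.
\item If $\deg B\geq n+2$, then $Z(B,2)$ lies in a hypersurface whose degree is effectively bounded in terms of $n$ and $\deg B$.
\item Let $B$ be general. If $\deg B\geq 2n+1$ then $\Hyp(B,2)$ is empty. If $\deg B\leq 2n$ then $\dim Z(B,2)=2n+1-\deg B$.
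\end{enumerate}
\end{thm*}

These are Theorems \ref{thm-A}, \ref{thm-B} and \ref{thm-C}. ``General'' refers to a dense Zariski open set of $r$-tuples of hypersurfaces of given degrees. For no $n$ and $r$ can $r-n+1$ be increased in (a), and (b) fails with $n$ components. The rationality statement of \cite{CT} does not extend: for a general union of three planes and a quadric in $\PP^3$ there are hyper-bitangent curves of every genus. We do not make the bound in (a) explicit, and for three plane curves we do not improve the numerical bounds of \cite{CT}.

The arguments of \cite{CT} rest on the genus formula for plane curves, so a different method is needed. A curve $C$ with at most $r-n+1$ places lies in a fibre of a map $\PP^n\setminus B\to\Gm^{n-1}$. The general fibre has too many places. The difficulty is that there are infinitely many such maps, and $C$ could be a component of a special fibre. Our main tool, Theorem \ref{thm-link}, says that a component meeting the critical locus in few points accounts for almost the whole fibre. Its proof is a linkage argument, in the sense of Peskine and Szpiro, in a toric ring.

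Several ideas come from elsewhere. Irreducibility over cosets of subtori is the subject of the toric Bertini theorem of Fuchs, Mantova and Zannier \cite{FMZ} and of the conjectures in \cite{AS}. Our use of Siu's inequality is modelled on \cite{Yuan,Hab}. Parts (b) and (c) use the theorem on fewnomials of \cite{FMZ}, and (c) also uses the variational method of Clemens, Ein and Voisin \cite{Voisin}, in the logarithmic form of \cite{PR}.

\subsection*{Outline of the paper}
Section \ref{sec-fib} studies the fibres of maps given by units and proves Theorem \ref{thm-link}. Section \ref{sec-few} proves the Theorem above. Section \ref{sec-ex} gives the examples showing its sharpness.

\subsection*{Notation and terminology}
The ground field is $\C$, and $S=\C[x_0,\dots,x_n]$. Throughout, $B$ is an arrangement, $B_i=\{F_i=0\}$ has degree $b_i$, and
$$
\beta=(b_1,\dots,b_r),\qquad b=\deg B,\qquad \kappa=r-n+1,\qquad U=\PP^n\setminus B .
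$$
A \emph{vertex} is a point lying on $n$ components. Unless stated otherwise, $c$ denotes a positive constant depending only on $n$ and $b$, which may change from line to line.

Let $M=\{a\in\Z^r: a\cdot\beta=0\}$. Each $a\in M$ gives a unit $F^a=\prod F_i^{a_i}$ on $U$ and a form $\omega_a=d\log F^a$. The letters $\Lambda,\Lambda_0$ always denote primitive sublattices of $M$, and $\det\Lambda$ is the Euclidean covolume. The units define a morphism
$$
\varphi_\Lambda:U\longrightarrow T_\Lambda:=\Hom(\Lambda,\C^*).
$$
The map $\pi:=\varphi_M$ is finite, because suitable powers of the $F_i$ define a finite morphism $\PP^n\to\PP^{r-1}$.

The \emph{contact vector} of a place $p$ of $C$ is $w=(\operatorname{ord}_pF_i)_i\in\Z_{\geq0}^r$. Its support has at most $n$ elements, and the contact vectors of $C$ add up to $(\deg C)\beta$. The lattice $\Lambda(C)$ of all $a\in M$ with $F^a$ constant on $C$ is the orthogonal of the contact vectors in $\Z^r$. In particular, a hyper-bitangent curve has exactly two places, they lie over distinct points of $\PP^n$, and $\rk\Lambda(C)=r-2$.

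\section{Fibres of maps given by units}\label{sec-fib}

\subsection{Preliminaries on regular fibres}
For $I\subset\{1,\dots,r\}$ with $|I|\leq n$, let $B_I$ be the set of points lying on $B_i$ exactly for $i\in I$; thus $B_\emptyset=U$. It has pure dimension $n-|I|$. Let $\Sigma_I\subset B_I$ be the locus where the $dF_i$, $i\in I$, are dependent. Every component of $\bigcap_{i\in I}B_i$ contains a vertex, so $\dim\Sigma_I<n-|I|$. Put
$$
\Lambda^I=\{a\in\Lambda:\ a_i=0\text{ for } i\in I\},\qquad e_I=n-|I|-\rk\Lambda^I.
$$
The units given by $\Lambda^I$ define a morphism $\varphi^I:B_I\to T_{\Lambda^I}$. For $\theta\in T_\Lambda$ let $Y^I_\theta$ be its fibre over $\theta|_{\Lambda^I}$, and write $Y_\theta=Y_\theta^\emptyset=\varphi_\Lambda^{-1}(\theta)$.

\begin{defi}
The point $\theta$ is \emph{$I$-regular} if $\varphi^I$ is smooth along $Y^I_\theta\setminus\Sigma_I$ and $\dim (Y^I_\theta\cap\Sigma_I)<e_I$, where $\dim\emptyset=-\infty$. It is \emph{regular} if it is $I$-regular for all $I$. It is \emph{good} if, moreover, $Y^I_\theta$ has at least $\prod_{i\in I}b_i$ points whenever $e_I=0$.
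\end{defi}

\begin{lemma}\label{lm-good}
\begin{enumerate}[(a)]
\item If $\rk\Lambda\leq n$, the fibres $Y_\theta$ with $\theta$ not good lie in a hypersurface $Z_\Lambda\subset\PP^n$. Its degree is effectively bounded in terms of $\Lambda$, $n$ and $b$.
\item If $\Lambda_0\subset\Lambda$ and $\theta_0\in T_{\Lambda_0}$ is regular, a general $\theta\in T_\Lambda$ extending $\theta_0$ is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
For (b), fix $I$. A general $\theta$ restricts to a general point of the coset of $T_{\Lambda^I}$ lying over $\theta_0|_{\Lambda_0^I}$, because $\Lambda^I/\Lambda_0^I$ injects into $\Lambda/\Lambda_0$. Apply generic smoothness to the map from the smooth variety $Y^I_{\theta_0}\setminus\Sigma_I$ to this coset, and count dimensions for $Y^I_{\theta_0}\cap\Sigma_I$.

Taking $\Lambda_0=0$, we see that a general $\theta$ is regular. Suppose $e_I=0$, and choose a set $I'$ of $n-|I|$ indices such that $\Lambda^I$ injects into $\Z^{I'}$. Near each vertex in $B_{I\cup I'}$ the local equations $z_j$ of the $B_j$, $j\in I'$, are coordinates on $\overline{B_I}$. After multiplying them by analytic units, $\varphi^I$ becomes a translate of the isogeny $z\mapsto(\prod_{j\in I'} z_j^{a_j})_{a\in\Lambda^I}$. Hence the images of disjoint small neighbourhoods of these vertices have a nonempty open set in common. There are at least $\prod_{i\in I}b_i$ such vertices, so a general $\theta$ is good.

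The same argument, applied to $I=\emptyset$ and to a lattice of rank $n$ containing $\Lambda$, shows that $\varphi_\Lambda$ is dominant. So the fibres in (a) form a constructible set which is not dense. Elimination theory bounds the degree of its closure.
\end{proof}

Now let $\rk\Lambda=n-1$, and let $\Omega_\Lambda$ be the wedge product of the $\omega_a$ over a basis of $\Lambda$. Let $\mathcal E$ be the sheaf of rational $1$-forms generated by $\Omega^1_{\PP^n}$ and by all $\omega_a$, $a\in M$. The \emph{Jacobian ideal} $\fa\subset\cO_{\PP^n}$ of $\Lambda$ is defined by
$$
\Omega_\Lambda\wedge\mathcal E=\fa\cdot\omega_{\PP^n}(B).
$$
It depends only on $B$ and $\Lambda\otimes\C$. Its zero locus $V(\fa)$ meets $U$ in the critical locus of $\varphi_\Lambda$. Since $\mathcal E(2)$ is globally generated, $\fa$ is generated by forms of degree $b$.

A \emph{simple component} of $Y_\theta$ is an integral curve $C\subset\overline{Y_\theta}$ contained neither in $B$ nor in $V(\fa)$. It is an irreducible component of $\overline{Y_\theta}$. The ideal $\fa$ cuts an effective divisor $\fa_C$ on the normalization $C^\nu$, and we set
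$$
j(C):=\deg\fa_C .
$$
For a local section $\psi$ of $\mathcal E$, the restriction to $C$ of the ratio $\psi/(\Omega_\Lambda\wedge\psi)$ does not depend on $\psi$. It is a nonzero rational section $\eta_C$ of $\omega_{C^\nu}(n+1-b)$. The forms $\psi$ pull back to forms with at most simple poles, located at places. Hence
\begin{equation}\label{eq-eta}
\operatorname{div}\eta_C\geq-\fa_C-\sum_{p\text{ place}}p .
\end{equation}

\begin{lemma}\label{lm-local}
Let $\rk\Lambda=n-1$, and let $w\in\Z^r_{\geq0}$ be a nonzero vector orthogonal to $\Lambda$, with support $I$ of size at most $n$. Let $\theta$ be $I$-regular and $x\in Y^I_\theta$. Then $e_I=0$ and $x\notin V(\fa)$. Near $x$, the closure $\overline{Y_\theta}$ is a nonempty union of branches of curves, all with contact vector $w/\gcd(w)$.
\end{lemma}

\begin{proof}
The projection $\Lambda\to\Z^I$ has kernel $\Lambda^I$ and image orthogonal to $w$. So $e_I\leq0$. By regularity $e_I=0$, $x\notin\Sigma_I$, and $\varphi^I$ is \'etale at $x$. Thus the local equations $z_i$ of the $B_i$, $i\in I$, together with the functions $y_a=F^a-\theta(a)$ for $a$ in a basis of $\Lambda^I$, are coordinates at $x$.

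Complete this basis to a basis of $\Lambda$. The $|I|-1$ new vectors $a$ have independent projections to $\Z^I$. So after multiplying the $z_i$ by analytic units we have $F^a=\prod_{i\in I} z_i^{a_i}$ for these vectors. Then $Y_\theta$ is locally given by $y=0$ and by the condition that $z$ lie in a finite nonempty union of cosets of the subtorus $t\mapsto t^{w/\gcd(w)}$. Finally, $\Omega_\Lambda\wedge d\log z_i$ generates $\omega_{\PP^n}(B)$ at $x$ for every $i\in I$.
\end{proof}

\subsection{Orders of contact}
We use Khovanskii's theorem \cite[\S1.4]{Kh}. Consider $N$ polynomial equations in $N$ real variables and in exponentials, sines and cosines of linear forms, with the arguments of the sines and cosines confined to a bounded interval. Then the number of nondegenerate solutions is bounded in terms of $N$, the degrees, the number of these functions and the length of the interval.

\begin{lemma}\label{lm-contact}
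Let $\rk\Lambda=n-1$, and let $p$ be a place of a simple component of $Y_\theta$, with contact vector $w$ of support $I$. Then $w_i\leq c\det\Lambda/\det\Lambda^I$ for all $i\in I$.
\end{lemma}

\begin{proof}
Work in an affine chart containing the image of $p$. For small $\zeta\neq0$ the branch at $p$ contains $w_i$ points $x$ with $F_i(x)=\zeta$. They are nondegenerate solutions of $\varphi_\Lambda=\theta$, $F_i=\zeta$. For each of them choose $\xi\in\C^r$ with
\begin{equation}\label{eq-exp}
F_j(x)=\exp(2\pi\sqrt{-1}\,\xi_j),\qquad |\operatorname{Re}\xi_j|\leq1\qquad(1\leq j\leq r),
\end{equation}
using for $j\notin I$ one fixed holomorphic logarithm near $p$.

For two such points, $\xi-\xi'$ pairs integrally with $\Lambda$ and trivially with $\Lambda^I$. So it defines a vector of length at most $c$ in the lattice
$$
\Gamma=\{v\in\Lambda\otimes\R:\ v\cdot\Lambda\subset\Z,\ v\cdot\Lambda^I=0\},
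$$
whose covolume is $\det\Lambda^I/\det\Lambda$. The orthogonal projections to $\Lambda\otimes\R$ of the standard basis vectors indexed by $I$ lie in $\Gamma$, have length at most $1$, and span $\Gamma\otimes\R$. Therefore $\Gamma$ has at most $c\det\Lambda/\det\Lambda^I$ points in our ball. This bounds the number of different linear forms $a\mapsto a\cdot\xi$ on $\Lambda$.

Once this linear form is fixed, $(x,\xi)$ is a nondegenerate solution of a square system. The system consists of \eqref{eq-exp}, of $F_i=\zeta$ and of $n-1$ linear equations in $\xi$. Taking real and imaginary parts, Khovanskii's theorem bounds the number of such solutions by $c$.
\end{proof}

\subsection{Components with few critical points}

\begin{thm}\label{thm-link}
There are $c_1,\varepsilon_1>0$, depending only on $n$ and $b$, with the following property. Let $\rk\Lambda=n-1$ and $0<\varepsilon\leq\varepsilon_1$, and let $C$ be a simple component of $Y_\theta$ with $j(C)\leq\varepsilon\deg C$. Then
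\begin{enumerate}[(a)]
\item $\det\Lambda\leq c_1\deg C$;
\item $\deg C'\leq c_1\varepsilon^{1/\kappa}\deg C$ for every other simple component $C'$ of $Y_\theta$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $d=\deg C$ and $\gamma=b-n-1$.

\emph{Step 1: a toric ring.} Identify $M'=\Z^r/\Lambda$ with the orthogonal projection of $\Z^r$ to $\Lambda^\perp\subset\R^r$. It is a lattice of rank $\kappa$ and covolume $1/\det\Lambda$. Let $u_1,\dots,u_r\in M'$ be the images of the standard basis, and let $\sigma$ be the cone they span. For a large integer $\ell$ let $R$ be the ring spanned by the monomials $t^u$ with $u\in\sigma\cap\frac1\ell M'$. We grade it in $\frac1\ell\Z_{\geq0}$ by $\deg t^u=u\cdot\beta$.

The convex body $K=\{u\in\sigma:u\cdot\beta\leq1\}$ is the projection of a fixed simplex of dimension $r$, so its volume lies between two positive constants. Hence, as $\ell\to\infty$,
\begin{equation}\label{eq-count}
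\dim R_{\leq e}=(ve^\kappa+o(1))\,\ell^\kappa,\qquad\text{where }\ c^{-1}\det\Lambda\leq v\leq c\det\Lambda .
\end{equation}
The ring $R$ is Cohen--Macaulay, and its graded canonical module is the ideal spanned by the monomials interior to $\sigma$ \cite[Theorem 6.3.5]{BH}. So $Q=R[x_0,\dots,x_n]$ is Cohen--Macaulay of dimension $r+2$, and $\omega_Q\subset Q(-n-1)$. Choose $\lambda\in(\C^*)^r$ with $\lambda^a=\theta(a)$ for $a\in\Lambda$, and set
$$
f_i=F_i(x)-\lambda_it^{u_i},\qquad A=Q/(f_1,\dots,f_r).
$$
The graded ring $A$ is finite over $S$. Over $\{F_1\cdots F_r\neq0\}$, its spectrum is an \'etale cover of degree $\ell^\kappa$ of the cone over the scheme $Y_\theta$. Since the $x_j$ and the $f_i$ have degree at least $1$,
\begin{equation}\label{eq-low}
A_{<1}=R_{<1}.
\end{equation}

Let $X\subset\Spec A$ be the closure of the preimage of the cone over $C\cap U$. It has pure dimension $2$. Let $\fp\subset Q$ be its radical ideal, and let $N$ be the normalization of $Q/\fp$. In general coordinates $N$ is a free module of rank $\ell^\kappa d$ over $P=\C[x_0,x_1]$, with generators of degree $\geq0$. So $\omega_N=\Hom_P(N,P(-2))$ is free of the same rank, with generators of degree $\leq 2$. Hence
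\begin{equation}\label{eq-N}
\dim N_{<1}\leq\ell^\kappa d,\qquad \dim(\omega_N)_{\leq2}\geq\ell^\kappa d .
\end{equation}
Recall that $\omega_N$ is the module of $2$-forms on $\Spec N$ which are regular in codimension one.

\emph{Step 2: linkage.} The Koszul complex of $f_1,\dots,f_r$ maps to a graded free resolution of $Q/\fp$. Applying $\Hom_Q(-,\omega_Q)$ gives graded $Q$-linear maps
$$
\phi:\ \omega_N\subset\omega_{Q/\fp}=\Ext^r_Q(Q/\fp,\omega_Q)\longrightarrow(\omega_Q\otimes_QA)(b)\longrightarrow A(\gamma).
$$
This does not require the $f_i$ to form a regular sequence. The image of $\phi$ is annihilated by $\fp$. At each generic point of $X$ the $f_i$ form a regular system of parameters, because $C$ is simple. So $\phi$ is an isomorphism at these points. As $\omega_N$ is torsion free, the composition $\omega_N\to A(\gamma)\to(Q/\fp)(\gamma)$ is injective.

Let $h(e)$ be the dimension of the image of $R_{\leq e}$ in $Q/\fp$. Since $\gamma+2\leq b$, the injectivity and \eqref{eq-N} give $\ell^\kappa d\leq h(b)\dim S_{\leq b}$, that is,
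\begin{equation}\label{eq-h}
\ell^\kappa d\leq c\,h(b).
\end{equation}
We have not yet used the bound on $j(C)$, so \eqref{eq-h} holds for every simple component.

\emph{Step 3: an element of small degree annihilated by $\fp$.} Let $0<\delta<1/4$. The body $bK$ is covered by $c\delta^{-\kappa}$ translates of $\frac\delta2K$; the constant is independent of $K$ by John's ellipsoid theorem. For large $\ell$, each of these lies in a translate of $\delta K$ by a vector of $\frac1\ell M'$. Monomials are invertible on a dense open subset of $X$, so $h(b)\leq c\delta^{-\kappa}h(\delta)$. By \eqref{eq-h} there is a constant $c_2$ such that $\delta:=c_2\varepsilon^{1/\kappa}$ satisfies
$$
h(\delta)>\ell^\kappa\varepsilon d\geq\ell^\kappa j(C).
$$
We choose $\varepsilon_1$ so that this $\delta$ is less than $1/4$.

Let $\mathfrak b\subset N$ be the ideal of the Weil divisor pulled back from $\fa_C$. In general coordinates $N/\mathfrak b$ is free of rank $\ell^\kappa j(C)$ over $\C[x_0]$. So its part of degree $<1$ has dimension at most $\ell^\kappa j(C)$. Hence some homogeneous $g_0\in R_{\leq\delta}$ restricts to a nonzero element of $\mathfrak b$. For large $\ell$ we can also choose a monomial $t^u$ interior to $\sigma$, of degree at most $\delta$. It vanishes on all the divisors of $\Spec N$ lying over places of $C$.

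Now $d\log x_0\wedge\eta_C$ is a rational $2$-form of degree $-\gamma$ on the cone over $C^\nu$, with poles bounded by \eqref{eq-eta}. Logarithmic poles remain logarithmic under pull-back. Therefore
$$
\eta=t^ug_0\,d\log x_0\wedge\eta_C
$$
is a nonzero element of $\omega_N$, of degree at most $2\delta-\gamma$. By \eqref{eq-low}, $g=\phi(\eta)$ is a nonzero element of $R_{\leq2\delta}$, and $g\fp=0$ in $A$.

\emph{Step 4: conclusion.} If $G\in R_{\leq1/2}\cap\fp$, then $gG=0$ in $A_{<1}=R_{<1}$. As $R$ is a domain, $G=0$. So $\dim R_{\leq1/2}\leq\ell^\kappa d$ by \eqref{eq-N}, and (a) follows from \eqref{eq-count}.

Let $X'\subset\Spec A$ be the surface attached to $C'$. No component of $X'$ lies in $X$, so $g$ vanishes on $X'$. Then \eqref{eq-h} for $C'$ gives
$$
\ell^\kappa\deg C'\leq c\,(\dim R_{\leq b}-\dim R_{\leq b-2\delta}).
$$
Letting $\ell\to\infty$ we obtain $\deg C'\leq c\,\delta\det\Lambda$. Together with (a), this proves (b).
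\end{proof}

\begin{cor}\label{cor-reg}
Let $\rk\Lambda\leq n-1$ and let $\theta\in T_\Lambda$ be regular. Then $Y_\theta$ is nonempty, smooth and irreducible, of dimension $n-\rk\Lambda$. If $\rk\Lambda=n-1$, its closure misses $V(\fa)$ and has degree at least $\det\Lambda/c_1$.
\end{cor}

\begin{proof}
First let $\rk\Lambda=n-1$. The ring $A$ of Step 1 has dimension at least $2$ and is finite over $S$. So its points $(x,t)$ with $x\neq 0$ give infinitely many points $[x]\in\PP^n$. Suppose $[x]\in B_I$ with $I\neq\emptyset$. Then $[x]\in Y^I_\theta$. The monomials not vanishing at $t$ span a face of $\sigma$, which is cut out by a vector $w\in\Z^r_{\geq0}$ orthogonal to $\Lambda$ and with support $I$. By Lemma \ref{lm-local} we have $e_I=0$, so $Y^I_\theta$ is finite. Hence some $[x]$ lies in $U$, and $Y_\theta\neq\emptyset$.

By regularity and Lemma \ref{lm-local}, $\overline{Y_\theta}$ is a curve missing $V(\fa)$. Theorem \ref{thm-link} therefore applies to each of its components with arbitrarily small $\varepsilon$. This gives irreducibility and the degree bound.

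Now let $\rk\Lambda<n-1$. By Lemma \ref{lm-good}(b) and the case just proved, the smooth variety $Y_\theta$ is nonempty. Suppose it has two components $Y_1,Y_2$; they are disjoint. As $\pi$ is finite, the $\omega_a$ span the cotangent space at a general point of each $Y_i$. So we can choose $\Lambda'\supset\Lambda$ of rank $n-1$ such that both $Y_i$ dominate the coset of $T_{\Lambda'}$ over $\theta$. The general fibre over this coset is then reducible and regular, a contradiction.
\end{proof}

\subsection{Counting critical points}
We use Siu's inequality \cite[Theorem 2.2.15]{Laz}: if $L,L'$ are nef $\Q$-divisors on a projective variety of dimension $m$ and $L^m>mL^{m-1}\cdot L'$, then $L-L'$ is big.

\begin{prop}\label{prop-siu}
Let $\rk\Lambda_0\leq n-2$ and $\varepsilon>0$. Let $\theta_0\in T_{\Lambda_0}$ be regular, let $Y=\overline{Y_{\theta_0}}$, and let $\Lambda\supset\Lambda_0$ have rank $n-1$. There is a proper closed subset $W\subset Y$, of degree bounded in terms of $\Lambda_0,\varepsilon,n,b$ only, with the following property. Every integral curve $C\subset Y$ with $C\not\subset W\cup B$ and $\Lambda\subset\Lambda(C)$ is a simple component of a fibre of $\varphi_\Lambda$, and $j(C)\leq\varepsilon\deg C$.
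\end{prop}

\begin{proof}
In this proof $c$ may also depend on $\Lambda_0$. We may assume that $\varepsilon<1$ is rational. Put $m=\dim Y\geq2$. Choose $a_1,\dots,a_{m-1}\in\Lambda\otimes\Q$ orthogonal to $\Lambda_0$, with $|a_i|\leq1$ and $|a_1\wedge\dots\wedge a_{m-1}|\geq1/2$. For a positive integer $q$, to be fixed later, choose $a_i'\in\frac1qM$ with $|a_i-a_i'|\leq c/q$.

By Lemma \ref{lm-good}(b) and Corollary \ref{cor-reg}, $Y\not\subset V(\fa)$. Blow up $Y$ along $\fa$ and along the base ideals of the units given by integral multiples of the $a_i$ and $a_i'$, and normalize. On this model let $H$ be the hyperplane class and $E$ the divisor of $\fa$, so that $bH-E$ is nef. Let $D_a$ be the polar divisor of $F^a$, extended to rational $a$ by homogeneity, and put
$$
D=\sum D_{a_i},\qquad D'=\sum D_{a_i'}.
$$
Both are nef and pulled back from $(\PP^1)^{m-1}$; in particular $D'^m=0$. Comparing coefficients along each prime divisor gives
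\begin{equation}\label{eq-DD}
D\leq cB,\qquad D'\leq cB,\qquad -\tfrac cqB\leq D-D'\leq\tfrac cqB .
\end{equation}

Replace the $a_i$, for a moment, by integral multiples. A general fibre of $(F^{a_1},\dots,F^{a_{m-1}})$ on $Y$ then consists of $[\Lambda:\Lambda_0+\sum\Z a_i]$ regular fibres of $\varphi_\Lambda$. By Corollary \ref{cor-reg} it misses $E$, and its degree is at least $\det\Lambda_0\cdot|a_1\wedge\dots\wedge a_{m-1}|/c_1$. By homogeneity, the original vectors satisfy
$$
D^{m-1}\cdot E=0,\qquad D^{m-1}\cdot H\geq1/(2c_1).
$$
Since $E=bH-(bH-E)$ is a difference of nef classes bounded by $bH$, \eqref{eq-DD} yields
$$
D'^{m-1}\cdot(\tfrac\varepsilon2H-E)\geq\frac{\varepsilon}{4c_1}-\frac cq .
$$
For an integer $\tau\geq 1$ let $L=\tau D'+(b+\frac\varepsilon2)H-E$ and $L'=bH$. Then
$$
L^m-mL^{m-1}\cdot L'\geq m\tau^{m-1}\Big(\frac{\varepsilon}{4c_1}-\frac cq\Big)-c\tau^{m-2},
$$
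with $c$ independent of $\tau$ and $q$. Fix $\tau$ large, and then $q$ large in terms of $\tau$. The right side is positive, so some multiple $\nu(\tau D'+\frac\varepsilon2H-E)$ has a nonzero section.

We claim that $\nu$ can be bounded. The divisors $L,L'$ live on a blow-up which depends only on $(B,\theta_0,\Lambda\otimes\C,a_1',\dots,a'_{m-1})$. These data vary in a scheme of finite type, as there are finitely many choices for the $a_i'$. Stratify this scheme so that the blow-ups form flat families; intersection numbers are then constant on strata. On each stratum containing some of our data, Siu's inequality applies to the geometric generic fibre, and the resulting section extends over a dense open subset. Noetherian induction proves the claim.

Let $W$ be the union of $Y\cap V(\fa)$ and of the push-forward to $Y$ of the zero divisor of our section. It has bounded degree. Let $C$ be as in the statement, with strict transform $\widetilde C$. Then $D\cdot\widetilde C=0$, so \eqref{eq-DD} gives
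$$
j(C)=E\cdot\widetilde C\leq\tfrac\varepsilon2\deg C+\tau D'\cdot\widetilde C\leq\big(\tfrac\varepsilon2+\tfrac{c\tau}q\big)\deg C\leq\varepsilon\deg C
$$
by the choice of $q$.
\end{proof}

\section{Curves with few places}\label{sec-few}

\subsection{Curves with at most $r-n+1$ places}
We need the uniform theorem on atypical intersections in tori, a consequence of Ax's theorem due to Zilber; see \cite[Theorem 4.6]{Kirby}. Applied to the subtorus of $T_M$ annihilated by $\Lambda_0$, it gives the following.

\begin{thm}\label{thm-cit}
Given $\Lambda_0$ and $e$, there is a finite set $\Phi\subset M\setminus\Lambda_0$ with the following property. Let $V\subset T_M$ be an irreducible subvariety of degree at most $e$ on which the characters in $\Lambda_0$ are constant. Let $\Lambda\supset\Lambda_0$ satisfy $\rk\Lambda-\rk\Lambda_0\geq\dim V$. If the characters in $\Lambda$ are constant on an irreducible curve of $V$, then so is some character in $\Phi$.
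\end{thm}

\begin{prop}\label{prop-step}
Assume that some $b_i$ is at least $2$, and let $\rk\Lambda_0\leq n-1$. There is a finite set $\Phi\subset M\setminus\Lambda_0$, depending only on $\Lambda_0$, $n$ and $\beta$, such that every $C\in\Hyp(B,\kappa)$ with $\Lambda_0\subset\Lambda(C)$ and $C\not\subset Z_{\Lambda_0}$ satisfies $\Lambda(C)\cap\Phi\neq\emptyset$.
\end{prop}

\begin{proof}
Put $\Lambda=\Lambda(C)$ and $d=\deg C$. We build $\Phi$ in three stages, and derive a contradiction from $\Lambda\cap\Phi=\emptyset$. Let $\theta\in T_\Lambda$ be the image of $C$. Its restriction $\theta_0\in T_{\Lambda_0}$ is good.

First let $\Phi$ contain the set which Theorem \ref{thm-cit} gives for $V=\pi(Y_{\theta_0})$, a variety of bounded degree and of dimension $n-\rk\Lambda_0$. Then $\rk\Lambda\leq n-1$. As $\Lambda$ is the orthogonal of at most $r-n+1$ contact vectors, we get $\rk\Lambda=n-1$, and \emph{the contact vectors of the places of $C$ are linearly independent}.

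Next fix $0<\varepsilon\leq\varepsilon_1$ with $c_1\varepsilon^{1/\kappa}<1/\kappa$. If $\rk\Lambda_0\leq n-2$, let $W$ be as in Proposition \ref{prop-siu}. The components of $\pi(W\cap U)$ have bounded degree, and dimension at most $\rk\Lambda-\rk\Lambda_0$. Add to $\Phi$ the set which Theorem \ref{thm-cit} gives for this degree. Then $C\not\subset W$, so $C$ is a simple component of $Y_\theta$ and $j(C)\leq\varepsilon d$. If $\rk\Lambda_0=n-1$, the same holds by Corollary \ref{cor-reg}. In both cases Theorem \ref{thm-link} gives $\det\Lambda\leq c_1d$, and
\begin{equation}\label{eq-small}
\deg C'<d/\kappa\quad\text{for every simple component $C'\neq C$ of $Y_\theta$.}
\end{equation}

Choose $i$ with $b_i\geq2$. Some place of $C$ has a contact vector $w$ with $w_i\geq b_id/\kappa$. Let $I$ be the support of $w$, and $x\in Y^I_\theta$ the image of this place. Lemma \ref{lm-contact} gives $\det\Lambda^I\leq c$. Only finitely many sublattices of $M$ have determinant at most $c$. For each of them which is not contained in $\Lambda_0$, add to $\Phi$ one of its elements outside $\Lambda_0$. Then $\Lambda^I\subset\Lambda_0$, that is, $\Lambda^I=\Lambda_0^I$.

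It follows that $\theta$ is $I$-regular and $Y^I_\theta=Y^I_{\theta_0}$. By Lemma \ref{lm-local} at $x$, we have $e_I=0$ and $w$ is primitive. As $\theta_0$ is good and $b_i\geq2$, there is a point $x'\neq x$ in $Y^I_\theta$. By Lemma \ref{lm-local} at $x'$, some simple component $C'$ of $Y_\theta$ has a place over $x'$ with the same contact vector $w$. The contact vectors of $C$ are independent, so $C'\neq C$. But $b_i\deg C'\geq w_i\geq b_id/\kappa$, which contradicts \eqref{eq-small}.
\end{proof}

\begin{thm}\label{thm-A}
If all components of the arrangement $B$ are hyperplanes, then $Z(B,r-n+1)=\PP^n$. Otherwise $Z(B,r-n+1)$ lies in a hypersurface whose degree is bounded in terms of $n$ and $b$.
\end{thm}

\begin{proof}
In the first case a general line through a vertex has $r-n+1$ places.

In the second case, start from the lattice $\Lambda_0=0$. To each lattice $\Lambda_0$ of rank at most $n-1$ already obtained, attach the saturations of $\Lambda_0+\Z a$ for $a$ in the set $\Phi$ of Proposition \ref{prop-step}. This produces a finite set $\mathcal L$ of lattices of rank at most $n$, depending only on $n$ and $\beta$.

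Given $C\in\Hyp(B,\kappa)$, take $\Lambda_0\in\mathcal L$ of maximal rank with $\Lambda_0\subset\Lambda(C)$. If $\rk\Lambda_0\leq n-1$, then $C\subset Z_{\Lambda_0}$ by Proposition \ref{prop-step}. If $\rk\Lambda_0=n$, then $C\subset Z_{\Lambda_0}$ because the regular fibres are finite. So $Z(B,\kappa)\subset\bigcup_{\Lambda_0\in\mathcal L}Z_{\Lambda_0}$, and Lemma \ref{lm-good}(a) bounds the degree.
\end{proof}

\subsection{Hyper-bitangent curves}
Hyper-bitangent curves can have arbitrarily large degree (Subsection \ref{ss-genus}). Nevertheless, those of bounded degree determine $Z(B,2)$. The proof uses the following theorem of Fuchs, Mantova and Zannier \cite[Theorem 2.1]{FMZ}.

\begin{thm}\label{thm-fmz}
Let $f\in\C[z_1,\dots,z_m,y]$ be monic in $y$, let $w\in\Z_{\geq0}^m$, and let $g\in\C[t,y]$ be a factor of $f(t^{w_1},\dots,t^{w_m},y)$ which is monic in $y$. Then the number of terms of $g$ is effectively bounded in terms of $m$ and $\deg f$.
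\end{thm}

Inverting some of the $z_i$ and multiplying $y$ by a monomial, one obtains the same for Laurent polynomials in $z$ and $t$, and for $w\in\Z^m$.

\begin{prop}\label{prop-bounded}
There is an effectively computable $d_0=d_0(n,b)$ such that $Z(B,2)$ is the closure of the union of the curves in $\Hyp(B,2)$ of degree at most $d_0$.
\end{prop}

\begin{proof}
We prove the following by induction on $m$. \emph{Let $C\in\Hyp(B,2)$ lie in the closure of an irreducible closed subvariety $Y\subset U$ of dimension $m$ and degree at most $e$. Then $C$ lies in the closure of a union of hyper-bitangent curves of bounded degree.} Here ``bounded'' means effectively bounded in terms of $n$, $b$ and $e$. The case $Y=U$ is the proposition, and the case $m=1$ is trivial. By induction we may assume that $C\cap U$ lies in no proper subvariety of $Y$ of bounded degree. The bound required is determined by the constructions below.

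The units constant on $Y$ are those constant on a very general linear curve section of $Y$. So they form the orthogonal of a set of bounded vectors. After a bounded change of coordinates, $\pi$ therefore restricts to a finite map $\pi:Y\to\Gm^{m'}$ such that no nontrivial character is constant on $Y$. As $\Lambda(C)$ has corank one in $M$, we may translate so that $\pi(C\cap U)$ is the subtorus $t\mapsto t^w$, with $w\in\Z^{m'}$ primitive. By our assumption on $C$,
\begin{equation}\label{eq-gen}
w\text{ is orthogonal to no bounded nonzero integral vector.}
\end{equation}
So no nonzero Laurent polynomial of bounded degree vanishes on this subtorus. Hence $\pi(Y)=\Gm^{m'}$ and $m'=m$.

Let $y$ be the quotient by $F_1$ of a general form of degree $b_1$. It generates $\C(Y)$ over $\C(\Gm^m)$. Its minimal polynomial $f(z,y)$ and the discriminant $\Delta(z)$ are Laurent polynomials in $z$ of bounded degree. Over $\Delta\neq0$ we can identify $Y$ with $\{f=0\}$. By \eqref{eq-gen}, $\Delta(t^w)$ is not identically zero. So $C$ corresponds to a monic irreducible factor $g$ in a factorization
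$$
f(t^w,y)=g(t,y)\,g'(t,y).
$$
By Theorem \ref{thm-fmz}, $g$ and $g'$ have a bounded number of terms.

We lift this factorization to a torus, as in \cite{FMZ,AS}. Let $\widetilde w$ be the vector made of $w$ and of the exponents of $t$ in $g$ and $g'$. When both sides are expanded, every exponent of $t$ is the value at $\widetilde w$ of a bounded linear form. Equating those forms which agree at $\widetilde w$ defines a lattice $\widetilde\Gamma\ni\widetilde w$ with a bounded basis. By construction $f=GG'$ on the torus $\widetilde\Gamma\otimes\Gm$, with $G,G'$ monic in $y$ and restricting to $g,g'$ along $\widetilde w$.

The projection $\Gamma\subset\Z^m$ of $\widetilde\Gamma$ contains $w$. So by \eqref{eq-gen} it has finite, hence bounded, index. The kernel of $\widetilde\Gamma\otimes\Gm\to T':=\Gamma\otimes\Gm$ is connected, so it fixes each of the finitely many monic factors of $f$. Thus $G$ is defined on $T'$. The cover $\{G=0\}\to T'$ has degree $\delta=\deg_yg$, and it is \'etale where $\Delta\neq0$.

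The monomials of $\Delta$ have distinct $w$-weights. Let $\mathcal K\subset\R^m$ be the open cone of vectors which order them as $w$ does. Consider the region of $T'$ where the lowest term of $\Delta$ exceeds in modulus the sum of the moduli of the other terms. It is the preimage of a convex set under $\log|\cdot|$, so its fundamental group is $\Gamma$. Our cover is unramified over it. For $v\in\mathcal K\cap\Gamma$ and $z_0\in T'$, a small loop around $t=0$ is mapped into this region by $t\mapsto z_0t^v$, with class $v$. Hence the cycle type of the monodromy of
\begin{equation}\label{eq-G}
G(z_0t^v,y)=0
\end{equation}
at $t=0$ depends only on $v$ modulo $\delta!\,\Gamma$. The highest term of $\Delta$ gives the same conclusion at $t=\infty$. For $v=w$ and $z_0=1$ both monodromies are $\delta$-cycles, because $C$ has two places.

The cone $\mathcal K$ is defined by bounded inequalities, so it contains a bounded vector $v\neq 0$ congruent to $w$ modulo $\delta!\,\Gamma$. For every $z_0$ the curve \eqref{eq-G} is then irreducible and totally ramified over $0$ and $\infty$. As $\pi$ is finite, the normalization of this curve over $\Gm$ maps to $Y$. The closure of the image is a hyper-bitangent curve of bounded degree. As $z_0$ varies, these curves cover the image of $\{G=0,\ \Delta\neq0\}$, which contains a dense subset of $C$.
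\end{proof}

\begin{thm}\label{thm-B}
If $B$ is an arrangement of degree $b\geq n+2$, then $Z(B,2)$ lies in a hypersurface whose degree is effectively bounded in terms of $n$ and $b$.
\end{thm}

\begin{proof}
By Proposition \ref{prop-bounded} it suffices to consider $C\in\Hyp(B,2)$ with $\deg C\leq d_0$. Then $\Lambda(C)$ has rank $r-2$ and belongs to an explicit finite set. If $r\geq n+2$, fix a primitive sublattice $\Lambda$ of rank $n$ in each member of this set; then $C\subset Z_\Lambda$.

Let $r=n+1$, so that some $b_i\geq2$, and suppose $C\not\subset Z_{\Lambda(C)}$. By Corollary \ref{cor-reg}, $C$ is the closure of a good fibre $Y_\theta$. Take a place of $C$ on $B_i$, and let $I$ be the support of its contact vector. By Lemma \ref{lm-local} we have $e_I=0$, so $Y^I_\theta$ has at least two points. By the same lemma $C$ has two places with the same contact vector. This is impossible, since their sum $(\deg C)\beta$ has full support. Lemma \ref{lm-good}(a) now gives the bound.
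\end{proof}

\subsection{General arrangements}
We begin with lines. For a general hypersurface of degree $2n$ the existence of hyper-bitangent lines is due to Zaidenberg \cite{Zai}; we need a version for reducible hypersurfaces. Let $\mathcal S=\bigoplus_iS_{b_i}$ be the space of tuples $F=(F_1,\dots,F_r)$.

\begin{prop}\label{prop-lines}
If $B$ is a general arrangement of degree $b\leq2n$, its hyper-bitangent lines sweep out a set of dimension at least $2n+1-b$.
\end{prop}

\begin{proof}
As $r\geq n+1$ and $b\leq2n$, at least two of the $b_i$ equal $1$. Split the indices into two sets $I$ and $I'$, containing respectively $o$ and $o'$ indices with $b_i$ odd, so that $1\leq o'\leq o\leq o'+1$. Consider the triples $(F,p,q)$, with $p\neq q$ in $\PP^n$, such that the line $L=\overline{pq}$ meets $B_i$ only at $p$ for $i\in I$, and only at $q$ for $i\in I'$. They form a smooth irreducible variety of dimension $\dim\mathcal S+2n-b$. We show that its projection to $\mathcal S$ is a submersion at some point.

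Take $L=\{x_2=\dots=x_n=0\}$, with coordinates $s,t$. Let $F_i|_L=s^{b_i}$ for $i\in I$ and $F_i|_L=t^{b_i}$ for $i\in I'$. The $n-1$ tuples $G_\nu=(\partial F/\partial x_\nu)|_L$, $2\leq\nu\leq n$, can be chosen freely in $\bigoplus\C[s,t]_{b_i-1}$. We need the first order motions of $(p,q)$, that is, the vectors
$$
sG_\nu,\quad tG_\nu\quad(2\leq\nu\leq n),\qquad t\,\partial_sF|_L,\qquad s\,\partial_tF|_L,
$$
to span $\bigoplus_i\C[s,t]_{b_i}/\C F_i|_L$.

In each summand, group the monomial basis into consecutive pairs. If $b_i$ is odd, leave out $s^{b_i-1}t$ when $i\in I$, and $st^{b_i-1}$ when $i\in I'$. Each pair is $\{sG,tG\}$ for a monomial $G$. Two leftover monomials, with indices $i\in I$ and $i'\in I'$, are also of the form $\{sG,tG\}$: give $G$ the entries $s^{b_i-1}$ and $t^{b_{i'}-1}$ in positions $i$ and $i'$. A single leftover is obtained in the same way. Finally, modulo the other monomials, $t\,\partial_sF|_L$ and $s\,\partial_tF|_L$ supply one leftover on each side. The number of tuples $G$ used is
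$$
(b-o-o')/2+(o-1)=\lceil b/2\rceil-1\leq n-1,
$$
as required.

So a general $B$ has a family of such lines of dimension $2n-b$. They are components of fibres of a single map $\varphi_\Lambda$ with $\rk\Lambda=r-2$, whose fibres have dimension at most one. Hence only finitely many of them pass through a point of $U$.
\end{proof}

\begin{thm}\label{thm-C}
Let $B$ be a general arrangement with components of given degrees. If $b\geq2n+1$ then $\Hyp(B,2)=\emptyset$. If $b\leq2n$ then $\dim Z(B,2)=2n+1-b$. In particular, $\Hyp(B,2)$ is finite and nonempty if $b=2n$.
\end{thm}

\begin{proof}
The pairs $(F,C)$, where $F\in\mathcal S$ defines an arrangement $B$ and $C\in\Hyp(B,2)$ has degree at most $d_0$, form a constructible subset of the product of $\mathcal S$ with a Chow variety. Split it into finitely many irreducible locally closed pieces. Let $V$ be a piece which dominates $\mathcal S$, with general fibre of dimension $\mu\geq0$. By Propositions \ref{prop-bounded} and \ref{prop-lines}, it suffices to prove $\mu\leq2n-b$.

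After shrinking $V$ and making an \'etale base change, $V\to\mathcal S$ is smooth and the normalizations of the curves form a smooth family $\mathcal C\to V$. The places form two sections $p,q$ with constant contact vectors. Let $\Lambda$ be their orthogonal. The induced map $V\to\mathcal S\times T_\Lambda$ is quasi-finite, because the fibres of $\varphi_\Lambda$ have dimension at most one. So we may assume that it is an immersion.

The universal divisor $\mathcal B\subset\mathcal S\times\PP^n$ has normal crossings. Fix a point $(F,C)$ of $V$, and let $\mathcal T$ be the restriction of $T_{\mathcal S\times\PP^n}(-\log\mathcal B)$ to $\{F\}\times\PP^n$. Then $\det\mathcal T=\cO(n+1-b)$.

\emph{The bundle $\mathcal T(1)$ is globally generated.} Indeed, $\mathcal T$ is a quotient of the kernel $\mathcal N$ of
\begin{align*}
(\mathcal S\otimes\cO)\oplus\cO(1)^{n+1}\oplus\cO^r&\longrightarrow\textstyle\bigoplus_i\cO(b_i),\\
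(G,\xi,\lambda)&\longmapsto\big(G_i+\textstyle\sum_j\xi_j\partial_jF_i-\lambda_iF_i\big)_i .
\end{align*}
The bundle $\mathcal N$ maps onto $\cO(1)^{n+1}\oplus\cO^r$, and all global sections of this quotient lift. The kernel is $\bigoplus\mathcal M_{b_i}$, where $\mathcal M_e=\ker(S_e\otimes\cO\to\cO(e))$. Finally, $\mathcal M_e(1)$ is a quotient of $S_{e-1}\otimes\Omega^1_{\PP^n}(2)$, so it is globally generated.

\emph{The logarithmic differential}
$$
\alpha:\ T_{\mathcal C}(-\log(p+q))|_{C^\nu}\longrightarrow\mathcal T|_{C^\nu}
$$
\emph{is injective on the fibre at $p$.} Indeed, for $a\in\Lambda$ the logarithmic form $d\log F^a$ on $\mathcal S\times\PP^n$ pulls back on $\mathcal C$ to a form coming from $V\to T_\Lambda$. So the image in $T_V$ of a vector in the kernel is killed by the differential of $V\to\mathcal S\times T_\Lambda$, and hence is zero. The vector is therefore a multiple of $t\partial_t$, where $t$ is a parameter of $C^\nu$ at $p$. If $w$ is the contact vector of $p$, then $d\log F^a$ takes the value $a\cdot w$ on $t\partial_t$, and this is nonzero for some $a\in M$. So the vector is zero.

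The corank of $\alpha$ is $\rho=n-1-\mu$. Choose $\rho$ global sections of $\mathcal T(1)$ spanning a complement of the image of $\alpha$ at $p$. Their wedge product with the top exterior power of $\alpha$ is a section of
$$
\omega_{C^\nu}(p+q)\otimes\cO(n+1-b+\rho)=\omega_{C^\nu}(p+q)\otimes\cO(2n-b-\mu)
$$
which does not vanish at $p$. Suppose $\mu>2n-b$. The places $p$ and $q$ have different images in $\PP^n$, so some form of degree $\mu-(2n-b)$ vanishes at $q$ and not at $p$. Multiplying by it, we obtain a differential on $C^\nu$ whose only pole is a simple pole at $p$. This contradicts the residue theorem.
\end{proof}

\section{Examples}\label{sec-ex}

\subsection{One more place}
Let $B$ be an arrangement of $r-1$ hyperplanes and a quadric. A general line through a vertex has $r-n+2$ places. So $Z(B,r-n+2)=\PP^n$, and the number of places in Theorem \ref{thm-A} is optimal for all $n$ and $r$.

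\subsection{One component fewer}
Let $F=x_0^e+\dots+x_n^e$ and $B=\{x_2\cdots x_nF=0\}$. This divisor has simple normal crossings, $n$ components and arbitrarily large degree. Consider the planes given by $x_i=\lambda_iz$ for $2\leq i\leq n$, where $\lambda_i\neq0$ and $\sum\lambda_i^e=-1$. Their union is dense in $\PP^n$. Such a plane is in turn swept out by the curves
$$
(x_0-z)^{e+1}=\lambda\,z\,(x_0^e+x_1^e-z^e),\qquad\lambda\in\C^*.
$$
Each of them meets $B$ only at $(x_0:x_1:z)=(1:0:1)$ and $(0:1:0)$, and it is smooth at both points. Hence $Z(B,2)=\PP^n$, and Theorem \ref{thm-B} needs $n+1$ components.

\subsection{Hyper-bitangent curves of every genus}\label{ss-genus}
In suitable coordinates, a general union of three planes and a quadric in $\PP^3$ is
$$
B:\quad x_1x_2x_3\,\big(x_0^2-q(x_1,x_2,x_3)\big)=0
$$
with $q$ a general quadratic form. Choose nonzero $\lambda_1,\lambda_2$ with $q(\lambda_1,\lambda_2,0)=0$. Then $q(\lambda_1,\lambda_2,t)$ has a simple zero at $t=0$. For $g\geq1$ and general $\lambda$, the points $(y:\lambda_1:\lambda_2:t)$ with
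$$
y^2=q(\lambda_1,\lambda_2,t)+\lambda t^{2g+1}
$$
form a curve of genus $g$ and degree $2g+1$. It has one place over $t=0$, one over $t=\infty$, and no others. Genus zero occurs by Proposition \ref{prop-lines}.

So in $\PP^3$ hyper-bitangent curves need not be rational or of bounded degree, even for a general arrangement. The curves above all lie in one plane, in agreement with the value $\dim Z(B,2)=2$ given by Theorem \ref{thm-C}.

\end{document}
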